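\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bdc}{\overline{\operatorname{dc}}}
\newcommand{\bpc}{\overline{\operatorname{pc}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the cubic lower bounds for the permanent\\ in every characteristic other than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the permanent of order $n$ is a limit of determinants with affine linear entries, then these determinants have order at least a constant times $n^3$. This was first proved over the complex numbers. Sheshadri extended it to Pfaffians, to entries of higher degree, and to odd characteristic $p$, where his constant decays like $p^{-3}$. His proof relies on the geometry of singular plane curves and on a simulation of binary addition inside the permanent.

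I give a short proof of all these bounds, with one absolute constant for every characteristic other than two. The new step is an explicit degeneration of the permanent of order $14k+2$ to a sum of $(k+1)^2$ products. The derivatives of this sum have $(k!)^{k+1}$ common zeros that can be written down. The ordinary B\'ezout inequality shows that a small Pfaffian cannot have so many.
\end{abstract}

\section{Introduction}

The permanent and the determinant of an $n\times n$ matrix are sums of the same $n!$ products. The determinant attaches a sign to each product, and the permanent $\per_n$ does not. Valiant~\cite{valiant} asked how large a matrix with affine linear entries must be if its determinant is $\per_n$. The least possible order is the determinantal complexity of $\per_n$. If the determinant only has to approximate $\per_n$, coefficient by coefficient, the least order is the border determinantal complexity $\bdc(\per_n)$. One may also replace determinants of order $m$ by Pfaffians of order $2m$, and one may allow entries of degree at most $a$. The resulting border complexities are written $\bdc_a$ and $\bpc_a$, with the subscript omitted when $a=1$.

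Mignon and Ressayre~\cite{mr} prove a quadratic lower bound on the determinantal complexity of $\per_n$ in characteristic zero, and Cai, Chen and Li~\cite{ccl} prove one in odd characteristic. A manuscript of OpenAI~\cite{oai} proves $\bdc(\per_n)=\Omega(n^3)$ over $\C$. Sheshadri~\cite{source} carries the cubic bound over to odd characteristic, to Pfaffians and to polynomial entries. Two further preprints~\cite{claude,oai2}, which I know only through accounts such as~\cite{prunescu}, announce superpolynomial circuit lower bounds for the permanent. Such bounds exceed every cubic bound for large $n$. I use neither of them. My aim is a short proof of the explicit bounds of~\cite{source}.

The proofs in~\cite{oai,source} place a hard polynomial, with $\Theta(n^2)$ variables and degree $\Theta(n)$, inside $\per_n$. They then count zeros of its derivatives. The hard polynomial of~\cite{source} is a general linear section of one coefficient of a determinant. Its smoothness is proved with spectral curves, conductors, Hilbert schemes and a dimension theorem for plane curves of given genus. It is placed in the permanent by means of $p-1$ copies of a matrix and a circuit of full adders. The zeros are counted with multiplicities over a field of Laurent series. The complex case uses the separate construction of~\cite{oai}.

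I keep the overall plan and change the hard polynomial. None of the steps just listed is then needed, and one argument covers all fields.

\begin{theorem}\label{thm:main}
Let $K$ be an algebraically closed field of characteristic other than two. For all integers $a\ge1$ and $n\ge60a$,
\[
\bdc_a(\per_n)\ \ge\ \bpc_a(\per_n)\ \ge\ \frac{n^3}{3\cdot10^6\,a}
\]
over $K$. The exact complexities obey the same bound.
\end{theorem}

This contains Theorems~1.1 and~1.2 of~\cite{source}, which are the two parts of the next corollary. It also removes their dependence on the characteristic. For an odd prime $p$, put $B_p=5p+38$.

\begin{corollary}\label{cor:source}
The following hold for the border complexities and for the exact complexities.
\begin{enumerate}
\item[(i)] In characteristic $p$ and for $n\ge128B_p$,
\[
\bdc(\per_n)\ge\frac{n^3}{270\,e\,B_p^3},\qquad \bpc(\per_n)\ge\frac{n^3}{540\,e\,B_p^3}.
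\]
Over $\C$ and for $n\ge1408$, $\bpc(\per_n)\ge n^3/(8.8\cdot10^6\,e)$.
\item[(ii)] Put $(\kappa,\gamma)=(\lfloor n/11\rfloor,9600)$ over $\C$ and $(\kappa,\gamma)=(\lfloor n/B_p\rfloor,1008)$ in characteristic $p$. If $\kappa\ge128$ and $1\le a\le\kappa/6$, then
\[
\bdc_a(\per_n)\ge\frac{\log(4/3)\,\kappa^3}{\gamma a},\qquad \bpc_a(\per_n)\ge\frac{\log(4/3)\,\kappa^3}{2\gamma a}.
\]
\end{enumerate}
\end{corollary}

Fix $k\ge1$ and distinct constants $\theta_0,\dots,\theta_k\in K$. My hard polynomial, in the variables $x_{bi}$ and $y_{bc}$, is
\begin{equation}\label{eq:F}
F=\sum_{b=0}^k\sum_{c=0}^k y_{bc}\prod_{i=1}^k(x_{bi}-\theta_c).
\end{equation}
Its derivatives with respect to the $y_{bc}$ with $c\ge1$ vanish exactly when every row $(x_{b1},\dots,x_{bk})$ is a permutation of $(\theta_1,\dots,\theta_k)$. This gives $(k!)^{k+1}$ points without any geometry. Counting permutations of roots goes back to Strassen~\cite{strassen73}, and passing from a polynomial to its derivatives goes back to Baur and Strassen~\cite{bs}.

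The new step is that $F$ is a limit of restrictions of $\per_{14k+2}$ (Theorem~\ref{thm:limit}). The idea is to store the rows of $x$ along the diagonals of one band matrix. A short chain of switches selects a window of $k$ consecutive columns. A permanent sums over all matchings into that window, but convex weights make the matching along a single diagonal dominate. Hence all $k+1$ rows of $x$ share a matrix of linear order. Isolating terms by a sum of squares in the exponent is a device that I take from Strassen's degeneration of matrix multiplication~\cite{strassen87}. The switches are built from a gadget in the spirit of those of Valiant~\cite{valiant}.

The method for bounding the number of points is not mine. Sheshadri~\cite{sh-lean} introduced the count through kernel vectors, and Kumar and Volk~\cite{kv} made it explicit. Sheshadri~\cite{sh-short} then treated limits over $\C$ by following simple solutions, and the block decomposition that I use for Pfaffians appears in~\cite{source}. I prove the version that I need in full. It uses the ordinary B\'ezout inequality in place of the multihomogeneous one.

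Section~\ref{sec:reps} defines the complexities. Section~\ref{sec:ingredients} states the upper bound on the number of points and counts the points of $F$. Section~\ref{sec:perm} obtains $F$ from the permanent, and Section~\ref{sec:proofs} combines these results. Section~\ref{sec:ai} records the use of artificial intelligence. Appendix~\ref{app:count} proves the upper bound.

\section{Representations and limits}\label{sec:reps}

This section defines the two classes of polynomials and shows that lower bounds pass from a limit of restrictions back to the permanent.

\paragraph{Notation.} The field $K$ is algebraically closed and has characteristic other than two. Logarithms are natural, and $e=\exp(1)$. The coefficient of a monomial $z_1\cdots z_n$ in $P$ is $[z_1\cdots z_n]P$. An affine restriction of a polynomial is the result of substituting polynomials of degree at most one for its variables.

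For an alternating matrix $M$ of even order, I use the standard identities $(\Pf M)^2=\det M$ and $\Pf(Q^TMQ)=\det Q\cdot\Pf M$. Further, the derivative of $\Pf M$ with respect to $M_{ij}$, for $i<j$, is up to sign the Pfaffian of $M$ without the rows and columns $i$ and $j$.

\begin{definition}
Fix a list of variables, and consider matrices whose entries are polynomials of degree at most $a$ in them. Let $\cD_{m,a}$ consist of the determinants of such matrices of order $m$. Let $\cP_{2m,a}$ consist of the Pfaffians of such alternating matrices of order $2m$. Then $\bdc_a(G)$ and $\bpc_a(G)$ are the least $m$ for which $G$ lies in $\overline{\cD_{m,a}}$ and $\overline{\cP_{2m,a}}$, respectively. The bar is the Zariski closure among polynomials of degree at most $am$. Omitting the closure defines the exact complexities, which are at least as large.
\end{definition}

The Pfaffian of $\left(\begin{smallmatrix}0&M\\-M^T&0\end{smallmatrix}\right)$ is $\pm\det M$, and the sign can be moved into a row of $M$. Hence $\cD_{m,a}\subseteq\cP_{2m,a}$ and $\bdc_a\ge\bpc_a$. It therefore suffices to treat Pfaffians.

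\begin{lemma}\label{lem:transfer}
Let $G_\eps$ be a polynomial whose coefficients are polynomials in $\eps$. Suppose that $G_\eps$ is an affine restriction of $\per_r$ for every nonzero $\eps\in K$. Then $\bpc_a(G_0)\le\bpc_a(\per_n)$ for every $n\ge r$.
\end{lemma}

\begin{proof}
Put $m=\bpc_a(\per_n)$. Adding an identity block shows that $\per_r$ is an affine restriction of $\per_n$. An affine substitution acts linearly on coefficients and does not raise the degrees of entries, so it preserves membership in $\overline{\cP_{2m,a}}$. Hence $G_\eps\in\overline{\cP_{2m,a}}$ for every $\eps\ne0$. The values of $\eps$ with this property form a Zariski closed subset of $K$. This subset is infinite, so it contains $0$.
\end{proof}

\section{The two geometric ingredients}\label{sec:ingredients}

I compare two counts for one system of equations. The first bounds its number of solutions when the Pfaffian complexity is small. The second exhibits many solutions for $F$.

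\subsection{An upper bound for small Pfaffians}

Take variables $\xi_1,\dots,\xi_L$, and write $\partial_i=\partial/\partial\xi_i$. Fix subsets $I,J\subseteq\{1,\dots,L\}$, which may overlap, with $1+|I|+|J|=L$. Put $N=|I|$. The polar system of a polynomial $P$ consists of the $L$ equations
\begin{equation}\label{eq:polar}
P=0,\qquad \partial_iP=0\ \ (i\in I),\qquad \xi_j=0\ \ (j\in J).
\end{equation}
A solution is simple if the gradients of these $L$ polynomials are linearly independent there. Simple solutions are isolated, so their number $\mu(P)$ is finite.

\begin{theorem}\label{thm:count}
Let $G\in K[\xi_1,\dots,\xi_L]$ and $m=\bpc_a(G)$. For every integer $\tau\ge1$,
\[
\mu(G)\le e^{4am/\tau}\,(2\tau+a)^{N+1}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:count}. Simple solutions survive a perturbation, so one may assume that $G$ is a Pfaffian. Two kernel vectors then turn~\eqref{eq:polar} into a system of low degree, to which B\'ezout's inequality applies.

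\subsection{A polynomial with many simple solutions}

Now consider the polynomial $F$ of~\eqref{eq:F}, which has $k(k+1)+(k+1)^2$ variables. Let $I$ index the variables $y_{bc}$ with $c\ge1$, and let $J$ index all $y_{bc}$ other than $y_{00}$. Then $N=k(k+1)$ and $|J|=(k+1)^2-1$, as~\eqref{eq:polar} requires.

\begin{lemma}\label{lem:points}
With this choice, $\mu(F)\ge(k!)^{k+1}\ge(k/e)^{N+1}$.
\end{lemma}

\begin{proof}
Write $f_{bc}=\partial F/\partial y_{bc}=\prod_i(x_{bi}-\theta_c)$. Set $y=0$, and let each of the $k+1$ rows of $x$ be a permutation of $(\theta_1,\dots,\theta_k)$. All $(k!)^{k+1}$ such points solve~\eqref{eq:polar}.

Fix one of them. For $c\ge1$, exactly one factor of $f_{bc}$ vanishes. Hence $\nabla f_{bc}$ is a nonzero multiple of $\nabla x_{bi}$, where $i$ is the position with $x_{bi}=\theta_c$. These gradients span all the $x$ directions. The equations indexed by $J$ supply every $y$ direction except that of $y_{00}$. Finally, $\partial F/\partial y_{00}=f_{00}$ is nonzero, because no $x_{0i}$ equals $\theta_0$. Thus the solution is simple.

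Since $k!\ge e(k/e)^k$, we have $(k!)^{k+1}\ge e^{k+1}(k/e)^N\ge(k/e)^{N+1}$.
\end{proof}

\section{Permanents in characteristic other than two}\label{sec:perm}

It remains to obtain $F$ from a small permanent. I work with the classical identity
\begin{equation}\label{eq:per}
\per M=[z_1\cdots z_n]\prod_{i=1}^n(M_{i1}z_1+\dots+M_{in}z_n).
\end{equation}
I first show that the linear factors in~\eqref{eq:per} may be replaced by quadratic forms of small total rank. I then write down the quadratic forms that produce $F$.

\subsection{A gadget for quadratic forms}

The gadget turns a sum of $r$ products into a single product with $2r$ factors. It is the only place where I divide by two.

\begin{lemma}\label{lem:gadget}
Let $\ell_1,\ell_1',\dots,\ell_r,\ell_r'$ lie in a commutative $K$-algebra. For $1\le j<r$, take new variables $s_j,t_j$ and put $\alpha_j=s_j+t_j$ and $\beta_j=s_j-t_j$. Put $\alpha_r=\beta_0=0$. Then
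\[
[s_1t_1\cdots s_{r-1}t_{r-1}]\ \prod_{i=1}^r\bigl(\ell_i+\alpha_i+\beta_{i-1}\bigr)\bigl(\ell_i'+\tfrac12\alpha_i-\tfrac12\beta_{i-1}\bigr)=\sum_{i=1}^r\ell_i\ell_i'.
\]
\end{lemma}

\begin{proof}
Call the two factors with index $i$ the $i$th pair. Expand the product by choosing one of the three summands in each factor. The variables $s_j,t_j$ occur only in $\alpha_j$, which belongs to pair $j$, and in $\beta_j$, which belongs to pair $j+1$. Moreover,
\[
[s_jt_j]\,\tfrac12\alpha_j^2=1,\qquad [s_jt_j]\,\bigl(-\tfrac12\beta_j^2\bigr)=1,\qquad [s_jt_j]\,\alpha_j\beta_j=0.
\]
Hence, in a term that contributes, each $j<r$ uses up both factors of pair $j$ or both factors of pair $j+1$, with weight one. Exactly one pair is left over, say pair $i$, and it must supply $\ell_i\ell_i'$. Given $i$, there is exactly one way to use the other pairs: each $j<i$ takes pair $j$, and each $j\ge i$ takes pair $j+1$.
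\end{proof}

\begin{proposition}\label{prop:quadrics}
Let $Q_1,\dots,Q_h$ be quadratic forms in $z_1,\dots,z_{2h}$. Suppose that $Q_i$ is a sum of $r_i\ge1$ products of two linear forms in $z$, whose coefficients have degree at most one in further variables $\xi$. Then $[z_1\cdots z_{2h}]\,Q_1\cdots Q_h$ is an affine restriction of the permanent of order $2(r_1+\dots+r_h)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:gadget} to each $Q_i$, with a separate set of new variables for each $i$. This gives a product of $\sum_i2r_i$ linear forms in $2h+\sum_i(2r_i-2)=\sum_i2r_i$ variables. The polynomial in the statement is the coefficient of the product of all these variables. By~\eqref{eq:per}, it is the permanent of a matrix whose entries have degree at most one in $\xi$.
\end{proof}

\subsection{The polynomial $F$ as a limit of permanents}

\begin{theorem}\label{thm:limit}
There is a polynomial $F_\eps\in K[\eps,x,y]$ with $F_0=F$ that is an affine restriction of $\per_{14k+2}$ for every nonzero $\eps\in K$.
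\end{theorem}

\begin{proof}
Take variables $z_1,\dots,z_{2k}$ and $w_0,\dots,w_k$, and a primed copy of each. There are $6k+2$ of them, and I write $\Pi$ for their product. For $1\le i\le k$, define the quadratic forms
\[
A_i=z_iw_{i-1}+z_{k+i}w_i,\qquad A_i'=z_i'w_{i-1}'+z_{k+i}'w_i',
\]
\[
C_i=\sum_{b,c=0}^k\eps^{b^2+c^2}(x_{bi}-\theta_c)\,z_{i+b}z_{i+c}',\qquad
Y=\sum_{b,c=0}^k\eps^{-k(b^2+c^2)}\,y_{bc}\,w_bw_c'.
\]
These are $3k+1$ forms in all. Put
\[
F_\eps=[\Pi]\ Y\prod_{i=1}^kA_iA_i'C_i.
\]

I first check the order. Each $A_i$ and each $A_i'$ is a sum of two products of linear forms. So is
\[
C_i=\Bigl(\sum_b\eps^{b^2}x_{bi}z_{i+b}\Bigr)\Bigl(\sum_c\eps^{c^2}z_{i+c}'\Bigr)-\Bigl(\sum_b\eps^{b^2}z_{i+b}\Bigr)\Bigl(\sum_c\eps^{c^2}\theta_cz_{i+c}'\Bigr).
\]
Grouping the terms of $Y$ by $b$ writes it as a sum of $k+1$ products. There are $7k+1$ products altogether. By Proposition~\ref{prop:quadrics}, $F_\eps$ is an affine restriction of $\per_{14k+2}$ for $\eps\ne0$.

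I now expand $F_\eps$. Choose the term of $Y$ with indices $(b,c)$. The forms $A_i$ must then supply every $w_j$ with $j\ne b$ exactly once. Working inwards from $w_0$ and from $w_k$ shows that $A_i$ must supply $z_iw_{i-1}$ for $i\le b$, and $z_{k+i}w_i$ for $i>b$. This leaves exactly the window $z_{b+1},\dots,z_{b+k}$ unused. In the same way, the forms $A_i'$ leave exactly $z_{c+1}',\dots,z_{c+k}'$ unused.

The forms $C_i$ must fill both windows. Suppose that $C_i$ supplies its term with indices $(b_i,c_i)$. Then the integers $i+b_i$ are a permutation of $b+1,\dots,b+k$, so $\sum_ib_i=kb$. Likewise $\sum_ic_i=kc$. The total exponent of $\eps$ is therefore the integer
\[
\sum_{i=1}^k(b_i^2+c_i^2)-k(b^2+c^2)=\sum_{i=1}^k(b_i-b)^2+\sum_{i=1}^k(c_i-c)^2.
\]
It is never negative, so $F_\eps$ is a polynomial in $\eps$. It is zero only when $b_i=b$ and $c_i=c$ for all $i$. This choice does fill both windows, and it contributes $y_{bc}\prod_i(x_{bi}-\theta_c)$. Summing over $(b,c)$ gives $F_0=F$.
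\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $n\ge14k+2$ and $m=\bpc_a(\per_n)$. Theorem~\ref{thm:limit} and Lemma~\ref{lem:transfer} give $\bpc_a(F)\le m$. Lemma~\ref{lem:points} and Theorem~\ref{thm:count} then give $(k/e)^{N+1}\le e^{4am/\tau}(2\tau+a)^{N+1}$, where $N=k(k+1)$. In other words, for every integer $\tau\ge1$,
\begin{equation}\label{eq:master}
\bpc_a(\per_n)\ \ge\ \frac{\tau\,(k^2+k+1)}{4a}\,\log\frac{k}{e\,(2\tau+a)}.
\end{equation}
It remains to choose $k$ and $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Comparing degrees gives $\bpc_a(\per_n)\ge n/a$. This suffices for $n\le1700$, because $1700^2<3\cdot10^6$.

For $n>1700$, take $k=\lfloor(n-2)/14\rfloor$ and $\tau=\lceil k/40\rceil$. Then $k>100$ and $n\le14k+15\le14.2k$. Hence $a\le n/60\le0.24k$ and $2\tau\le k/20+2\le0.07k$. The logarithm in~\eqref{eq:master} is therefore at least $\log(1/(0.31e))>1/6$, and
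\[
\bpc_a(\per_n)\ge\frac{k^3}{960\,a}\ge\frac{n^3}{960\cdot14.2^3\,a}\ge\frac{n^3}{3\cdot10^6\,a}.
\]
By Section~\ref{sec:reps}, $\bdc_a(\per_n)$ and both exact complexities are at least $\bpc_a(\per_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
Note that $B_p\ge53$. In (i), we have $n\ge60$, and all three denominators exceed $2\cdot10^7$. In (ii), we have $a\le\kappa/6\le n/66$. Further, $9600\cdot11^3$ and $1008\cdot53^3$ both exceed $10^7$, and $\log(4/3)<1$. Hence every bound in (ii) is less than $n^3/(10^7a)$. Theorem~\ref{thm:main} gives both parts.
\end{proof}

I close with the scope of the argument. The constant is not optimised. For $a=1$, the choice $\tau=\lceil k/(2e^2)\rceil$ in~\eqref{eq:master} gives $(1-o(1))\,n^3/(8e^2\cdot14^3)$. The exponent three cannot be raised by this choice of $F$, since $F$ has a formula of size $O(k^3)$. Characteristic two must be excluded, since the permanent is a determinant there. Finally, the theorems of~\cite{source} on smooth hypersurfaces and on critical sets are bypassed here, and I do not reprove them.

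\section{Use of artificial intelligence}\label{sec:ai}

An AI model, Claude, found the argument and wrote this paper. The proofs have not been checked by computer.

\appendix
\section{Proof of the upper bound for small Pfaffians}\label{app:count}

This appendix proves Theorem~\ref{thm:count}. It uses two textbook facts, both valid in every characteristic.
\begin{enumerate}
\item[(O)] \emph{Openness.} Let $W\subseteq K^r\times K^s$ be the set where $s$ given polynomials vanish and their Jacobian matrix with respect to the last $s$ coordinates is invertible. Then the projection $W\to K^r$ is \'etale, and so it maps Zariski open sets to Zariski open sets~\cite[Chapter~I, Corollary~3.16 and Theorem~2.12]{milne}.
\item[(B)] \emph{B\'ezout's inequality.} Let $s$ polynomials on $K^s$ have degrees at most $d_1,\dots,d_s$, where all $d_i\ge1$. Then their common zero set has at most $d_1\cdots d_s$ isolated points, whatever its other components are~\cite[Example~12.3.1]{fulton}.
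\end{enumerate}

\subsection{Removing the limit}

\begin{lemma}\label{lem:open}
If $G\in\overline{\cP_{2m,a}}$, then some $P\in\cP_{2m,a}$ has $\mu(P)\ge\mu(G)$.
\end{lemma}

\begin{proof}
Put $\mu=\mu(G)$. Consider the tuples $(P,\zeta_1,\dots,\zeta_\mu)$ in which $\deg P\le am$ and each $\zeta_i\in K^L$ is a simple solution of the polar system of $P$. They form a set $W$ as in (O), with $s=\mu L$ and a block diagonal Jacobian matrix. The tuples with distinct $\zeta_i$ form an open subset of $W$. Its image is the set of $P$ with $\mu(P)\ge\mu$, which is therefore open. This open set contains $G$, so it meets $\cP_{2m,a}$.
\end{proof}

\subsection{The count for Pfaffians}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:open}, it suffices to bound $\mu(P)$ for $P=\Pf M$, where $M$ is alternating of order $2m$ with entries of degree at most $a$. Let $S$ be the set of simple solutions of~\eqref{eq:polar}. Let $E$ be the submatrix of $M$ on the rows and columns $3,\dots,2m$.

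I first arrange that $E$ is invertible on $S$. At $\zeta\in S$ we have $\nabla P(\zeta)\ne0$. By the chain rule, some principal submatrix of $M(\zeta)$ of order $2m-2$ has a nonzero Pfaffian. Hence the matrices $Q\in SL_{2m}(K)$ for which the lower right block of $Q^TM(\zeta)Q$ of order $2m-2$ is invertible form an open set, and this set contains a signed permutation matrix. Since $SL_{2m}(K)$ is irreducible and $S$ is finite, one $Q$ works for all $\zeta\in S$. I replace $M$ by $Q^TMQ$. This changes neither $P$ nor the bound on the degrees of the entries. Now $S$ lies in the open set $U=\{\xi:\det E(\xi)\ne0\}$.

Next I introduce column vectors $u=(1,0,u_3,\dots,u_{2m})^T$ and $v=(0,1,v_3,\dots,v_{2m})^T$, with $4m-4$ new unknowns. Consider the system
\begin{gather}
(Mu)_j=(Mv)_j=0\qquad(3\le j\le2m),\label{eq:kernel}\\
u^TMv=0,\qquad u^T(\partial_iM)v=0\ \ (i\in I),\qquad \xi_j=0\ \ (j\in J).\label{eq:lifted}
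\end{gather}
Over $U$, the equations~\eqref{eq:kernel} determine $u$ and $v$ uniquely, as regular functions of $\xi$. With these functions, put $\sigma=u^TMv$. Let $T$ be the identity matrix with its first two columns replaced by $u$ and $v$. Then $\det T=1$, and~\eqref{eq:kernel} gives
\[
T^TMT=\begin{pmatrix}0&\sigma\\-\sigma&0\end{pmatrix}\oplus E,\qquad\text{so}\qquad P=\sigma\cdot\Pf E.
\]
The vectors $\partial_iu$ and $\partial_iv$ are supported on the indices $j\ge3$, where $Mv$ and $u^TM=-(Mu)^T$ vanish. The product rule therefore gives $\partial_i\sigma=u^T(\partial_iM)v$. Since $\Pf E$ has no zero on $U$, the equations $P=\partial_iP=0$ are equivalent there to $\sigma=\partial_i\sigma=0$. Thus, over $U$, forgetting $u$ and $v$ is a bijection from the solutions of~\eqref{eq:kernel} and~\eqref{eq:lifted} to the solutions of~\eqref{eq:polar}. In particular, $S$ lifts to $|S|$ isolated solutions of the new system.

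Finally, I give the new unknowns the weight $\tau$ by a standard substitution. Choose a univariate polynomial $g$ of degree $\tau$ that takes each of the finitely many values of the $u_j$ and $v_j$ at the lifted solutions at $\tau$ distinct points. To find $g$, start from a polynomial with $\tau$ distinct roots. Its derivative is nonzero, so it has finitely many critical values, and it suffices to add a general constant. Substitute $u_j=g(\tilde u_j)$ and $v_j=g(\tilde v_j)$ for $j\ge3$. Each lifted solution has exactly $\tau^{4m-4}$ preimages, and these are isolated solutions of the substituted system.

This system has $L+4m-4$ equations in as many unknowns. The $4m-4$ equations~\eqref{eq:kernel} now have degree at most $\tau+a$. The first $N+1$ equations in~\eqref{eq:lifted} have degree at most $2\tau+a$, and the others are linear. By (B),
\[
|S|\,\tau^{4m-4}\le(\tau+a)^{4m-4}(2\tau+a)^{N+1}.
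\]
Since $1+a/\tau\le e^{a/\tau}$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} W.~Baur and V.~Strassen, The complexity of partial derivatives, \emph{Theoret. Comput. Sci.} 22 (1983), 317--330.

\bibitem{ccl} J.-Y.~Cai, X.~Chen and D.~Li, Quadratic lower bound for permanent vs.\ determinant in any characteristic, \emph{Comput. Complexity} 19 (2010), 37--56.

\bibitem{claude} Claude (Anthropic), $\mathrm{VP}\ne\mathrm{VNP}$ over every field, preprint, 2026.

\bibitem{fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{kv} M.~Kumar and B.~L.~Volk, A quadratic lower bound on determinantal complexity, arXiv:2609.34462, 2026.

\bibitem{mr} T.~Mignon and N.~Ressayre, A quadratic bound for the determinant and permanent problem, \emph{Int. Math. Res. Not.} 2004, no.~79, 4241--4253.

\bibitem{milne} J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

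\bibitem{oai} OpenAI, A cubic lower bound for border determinantal complexity of the permanent, preprint, 24 September 2026.

\bibitem{oai2} OpenAI, Circuit lower bounds for Hamiltonian cycle and the permanent, preprint, 24 November 2026.

\bibitem{prunescu} M.~Prunescu, The permanent in the squarefree Nullsack and Knapsack polynomials, arXiv:2612.15716, 2026.

\bibitem{source} K.~Sheshadri, Cubic lower bounds for the permanent in odd characteristic, for Pfaffian representations, and for polynomial entries, arXiv:2610.40484, 2026.

\bibitem{sh-lean} K.~Sheshadri, A fully Lean-verified quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\C$, including the symmetric and exact models, arXiv:2606.13628, 2026.

\bibitem{sh-short} K.~Sheshadri, A short proof of a quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\C$: a simple human exposition, arXiv:2606.11090, version of October 2026.

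\bibitem{strassen73} V.~Strassen, Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten, \emph{Numer. Math.} 20 (1973), 238--251.

\bibitem{strassen87} V.~Strassen, Relative bilinear complexity and matrix multiplication, \emph{J. Reine Angew. Math.} 375/376 (1987), 406--443.

\bibitem{valiant} L.~G.~Valiant, Completeness classes in algebra, in \emph{Proc. 11th ACM Symposium on Theory of Computing}, 1979, 249--261.

\end{thebibliography}

\end{document}
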